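# The rank three Mumford relations, one line bundle at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Earl's theorem that the Mumford and dual Mumford relations are complete for the moduli space of rank three stable bundles on a curve. We filter the stack of all bundles by alternately relaxing a bound on line subbundles and a bound on line quotients. Each step adds a smooth zero locus, whose Gysin classes lie in the Mumford ideal by the projective bundle formula. The proof also applies to the semistable stack when the degree is divisible by three. We include a short proof of Earl's second theorem, on the Pontryagin ring.

## 1. Introduction

### 1.1. Statement

Let $C$ be a smooth projective complex curve of genus $g\ge2$, and fix $p\in C$. Cohomology has rational coefficients. We write $\pi$ for any projection $T\times C\to T$ and $\pi_!$ for the direct image in K-theory. Obvious pullbacks are omitted.

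Let $\mathrm{Bun}_{n,d}$ be the stack of vector bundles of rank $n$ and degree $d$ on $C$. It is smooth of dimension $n^2(g-1)$, and its cohomology is the gauge-equivariant cohomology of Atiyah and Bott [AB]. Put $\mathrm{Bun}=\mathrm{Bun}_{3,d}$ and $H=H^*(\mathrm{Bun})$. For the universal bundle $V$ on $\mathrm{Bun}\times C$, write
$$c_r(V)=a_r\otimes1+\sum_{s=1}^{2g}b_r^s\otimes\alpha_s+f_r\otimes\omega ,$$
where $\omega$ is the class of a point and $(\alpha_s)$ is a symplectic basis of $H^1(C)$. Then $H$ is the free graded-commutative algebra on $a_r,b_r^s$ $(1\le r\le3)$ and $f_2,f_3$ [AB, Prop. 2.20].

**Coefficients.** Put $\beta=\sum_s b_1^s\otimes\alpha_s$. Let $\bar H\subset H$ be the subalgebra generated by the Künneth components of
$$\operatorname{ch}(V)\exp(-\beta/3).$$
Since $\beta^3=0$, the Chern classes corresponding to this Chern character are
$$c_r(V)-\tfrac{4-r}{3}\,\beta\, c_{r-1}(V)+\tfrac{(4-r)(5-r)}{18}\,\beta^2c_{r-2}(V).$$
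So $\bar H$ is generated by $a_1,a_2,a_3$ and, for $r=2,3$, by
$$b_r^s-\tfrac{4-r}{3}a_{r-1}b_1^s,\qquad f_r-\tfrac{4-r}{3}(\xi_{r-1,1}+\xi_{1,r-1})+\tfrac{(4-r)(5-r)}{9}a_{r-2}\xi_{1,1}.$$
Here $a_0=1$ and $\xi_{i,j}=\sum_{s\le g}b_i^sb_j^{s+g}$, with signs fixed as in Earl's formulas, so that $\beta^2=2\xi_{1,1}\otimes\omega$. Up to scalars, these are the generators Earl uses to extract coefficients [E, §3]. The change of generators is triangular, so each $c\in H$ is uniquely of the form
$$c=\sum_{S\subseteq\{1,\dots,2g\}}c_S\prod_{s\in S}b_1^s,\qquad c_S\in\bar H .$$
We call the $c_S$ the *coefficients* of $c$.

**The relations.** For $W\in\{V,V^*\}$, let $\mu(W)=\pm d/3$ be its slope along $C$. Let $m_W$ be the least integer $m$ with $\mu(W)+m>2g-2$. Let $I\subset H$ be the homogeneous ideal generated by the coefficients of the classes
$$c_r\big(\pi_!W(m_Wp)\big),\qquad r>\operatorname{rk}\pi_!W(m_Wp),\quad W\in\{V,V^*\}. \tag{1}$$

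In Earl's range $6g-6<d<6g-3$ we have $m_V=0$ and $m_{V^*}=4g-3$. By Grothendieck–Riemann–Roch, only the degree of the twisting line bundle matters. Thus $W=V$ gives exactly the Mumford relations of [E, §1], and $W=V^*$ gives the dual Mumford relations.

**Theorem 1.**

(a) *For every integer $d$, restriction to the semistable locus induces an isomorphism $H/I\cong H^*(\mathrm{Bun}^{ss})$.*

(b) *Suppose $3\nmid d$. Choose integers $u,v$ with $3u+(d-3g+3)v=1$, and put $\nu=ua_1+vc_1(\pi_!V)$. Let $M$ be the moduli space of stable bundles of rank $3$ and degree $d$, with its universal bundle normalised by $\nu=0$. Then*
$$H^*(M)\cong H/(I,\nu).$$

**Theorem 2.** *If $3\nmid d$, the Pontryagin ring of $M$ vanishes in degrees $12g-8$ and above.*

Theorem 1(b) is the main theorem of [E], and Theorem 2 is its second theorem.

### 1.2. Previous work

Kirwan [K] proved Mumford's conjecture in rank two. Hausel [H, §7.3] later gave a geometric proof of that case.

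Earl [E] proved Theorem 1(b) by extending Kirwan's method. He establishes a completeness criterion for the Harder–Narasimhan stratification and derives closed formulas for the Chern polynomials in (1). He then restricts these to the strata and extracts coefficients, until he obtains all multiples of the Euler classes of the normal bundles.

Earl and Kirwan [EK2] found a complete set of relations in every rank, for coprime rank and degree. Their relations involve auxiliary bundles of all smaller ranks, and they note that in rank three these are essentially Earl's relations. Their proof uses a completeness criterion, a diagonal argument and the excess Porteous formula. When the auxiliary rank and degree are not coprime, which already happens in rank three, it also uses parabolic bundles and reduction to a maximal torus. I know of no other proofs in rank three.

Theorem 2 was extended to all ranks in [EK1], using the Jeffrey–Kirwan intersection formulas.

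### 1.3. What is new

The contribution is the proof of Theorem 1, and specifically the filtration (2) below. Each piece of this filtration is described by a *single line bundle*, which is a subbundle of $E$ or of $E^*$. As a result, one pushforward identity, equation (4), accounts for every relation.

The proof shares the basic Atiyah–Bott results with the earlier proofs. It needs no formula for the Chern polynomials, no restriction of relations to strata, no excess intersections, no auxiliary rank two relations and no parabolic bundles. It uses no result of [K], [E] or [EK2]. It also covers the case $3\mid d$, which the statements in [E] and [EK2, Thm. 2.1] exclude.

Several ingredients are borrowed. Induction by Gysin sequences goes back to [AB] and [K]. Coarser strata and Porteous-type formulas appear in [EK2]. For quivers, Franzen and Reineke [FR] describe relations as pushforwards from stacks of extensions. Our proof of Theorem 2 is an adaptation of an argument of Weitsman [W] and Gamse–Weitsman [GW].

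## 2. Standard facts

We use three results of Atiyah and Bott, and the usual description of extensions in families.

**(F1)** The ring $H^*(\mathrm{Bun}_{n,d})$ is generated by the Künneth components of the Chern character of the universal bundle [AB, Prop. 2.20].

**(F2)** Restriction from $\mathrm{Bun}_{n,d}$ to an open union of Harder–Narasimhan strata is surjective on cohomology [AB, Thm. 7.14].

**(F3)** Only finitely many strata have codimension below a given bound [AB, (7.16)]. Hence, for fixed $j$, the map $H^j(\mathrm{Bun})\to H^j(U)$ is injective for every open substack $U$ containing a certain finite set of strata.

**(F4)** Let $\mathcal L,\mathcal F$ be families of vector bundles on $C$ over a finite type stack $T$. Represent $R\pi_*(\mathcal F^*\otimes\mathcal L)$ by a complex of vector bundles $K^0\to K^1$. Then the stack of extensions $0\to\mathcal L_t\to E\to\mathcal F_t\to0$ is the vector bundle stack $[K^1/K^0]$ [GHS, §3]. In particular, it is smooth over $T$ of relative dimension $-\chi(\mathcal F_t^*\otimes\mathcal L_t)$, and it has the same cohomology as $T$.

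Gysin maps will be used only for projective morphisms between quotients of smooth varieties by a general linear group. They are the ordinary Gysin maps of equivariant cohomology.

## 3. Proof of Theorem 1

### 3.1. Twisting by line bundles

Let $J=\operatorname{Pic}^0(C)$, and let $P$ be the Poincaré bundle on $J\times C$, trivial along $J\times\{p\}$. Then $c_1(P)=\sum_s y_s\otimes\alpha_s$, and $H^*(J)$ is the exterior algebra on the $y_s$. On $\mathrm{Bun}\times J$ put
$$G_{W,m}=\pi_!\big(W\otimes P(mp)\big),\qquad W\in\{V,V^*\}.$$

**Lemma 3.**

(a) *The ideal $I$ restricts to zero on $\mathrm{Bun}^{ss}$.*

(b) *If $m\ge m_W$ and $r>\operatorname{rk}G_{W,m}$, then $c_r(G_{W,m})\in I\otimes H^*(J)$.*

*Proof.* Let $\epsilon=1$ if $W=V$ and $\epsilon=-1$ if $W=V^*$. Let $\tau:\mathrm{Bun}\times J\to\mathrm{Bun}$ classify $V\otimes P^\epsilon$, so that $\tau^*W=W\otimes P$. Pullback by $\tau$ multiplies $\operatorname{ch}(V)$ by $\exp(\epsilon c_1(P))$ and adds $3\epsilon c_1(P)$ to $\beta$. It therefore fixes $\bar H$. For a class $c$ in (1) we get
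$$c_r(G_{W,m_W})=\tau^*c=\sum_S c_S\prod_{s\in S}(b_1^s+3\epsilon y_s).$$
By triangularity, the products on the right form an $H$-basis of $H\otimes H^*(J)$. So for any homogeneous ideal $\mathfrak a\subset H$,
$$c_r(G_{W,m_W})\in\mathfrak a\otimes H^*(J)\iff c_S\in\mathfrak a\ \text{ for all }S.$$

A semistable bundle of slope greater than $2g-2$ has no $H^1$. Thus $G_{W,m_W}$ is a vector bundle on $\mathrm{Bun}^{ss}\times J$, where its Chern classes vanish above its rank. Taking $\mathfrak a$ to be the kernel of restriction to $\mathrm{Bun}^{ss}$ proves (a).

Taking $\mathfrak a=I$ proves (b) for $m=m_W$. The difference $G_{W,m+1}-G_{W,m}$ is a vector bundle of rank three, namely the restriction of $W\otimes P((m+1)p)$ to $p$. The Whitney formula now gives (b) by induction on $m$. ∎

### 3.2. The filtration

For integers $k,l\ge0$, let $U_{k,l}\subset\mathrm{Bun}$ consist of the bundles such that

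- every line subbundle has degree at most $(d+k)/3$, and
- every line quotient has degree at least $(d-l)/3$.

The first condition fails exactly when $\operatorname{Hom}(L,E)\ne0$ for some line bundle $L$ of degree $\lfloor(d+k)/3\rfloor+1$. This is a closed condition, by semicontinuity and properness of the Jacobian. The second condition is dual to the first. So $U_{k,l}$ is open.

By Serre duality, the second condition gives $H^1(E\otimes L)=0$ for all $E\in U_{k,l}$ and all line bundles $L$ of degree above a fixed bound. So $U_{k,l}$ is the quotient of a smooth open subscheme of a Quot scheme by a general linear group.

In rank three, every nonzero proper subbundle has rank one or corank one. Hence $U_{0,0}=\mathrm{Bun}^{ss}$. We relax the two bounds alternately:
$$\mathrm{Bun}^{ss}=U_{0,0}\subset U_{1,0}\subset U_{1,1}\subset U_{2,1}\subset U_{2,2}\subset\cdots \tag{2}$$
Every Harder–Narasimhan stratum lies in some member of this chain.

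**Proposition 4.** *If $U'\subset U$ are consecutive members of (2), then every class in the kernel of $H^*(U)\to H^*(U')$ is the restriction of an element of $I$.*

*Proof.* The isomorphism $\mathrm{Bun}_{3,d}\cong\mathrm{Bun}_{3,-d}$ given by $E\mapsto E^*$ exchanges $k$ with $l$ and $V$ with $V^*$. It sends $\beta$ to $-\beta$ and preserves $\bar H$, so it preserves $I$. We may therefore assume
$$U'=U_{k-1,l},\qquad U=U_{k,l},\qquad k\ge1,\quad l\in\{k-1,k\}.$$
We may also assume that $e=(d+k)/3$ is an integer, since otherwise $U'=U$.

Let $Y$ be the stack of exact sequences of vector bundles
$$0\to L\to E\to F\to0,\qquad \operatorname{rk}L=1,\quad\deg L=e, \tag{3}$$
with $E\in U$. The forgetful map $i:Y\to U$ has image $U\setminus U'$.

**Step 1: the cohomology of $Y$.** Let $X\subset\mathrm{Bun}_{2,d-e}$ consist of the bundles all of whose line quotients have degree at least $(d-l)/3$. We make three observations.

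(i) *$X$ is an open union of finitely many Harder–Narasimhan strata.* A line quotient $Q$ of a semistable $F\in\mathrm{Bun}_{2,d-e}$ satisfies
$$3\deg Q\ge\tfrac32(d-e)=d-\tfrac k2>d-l-1,$$
so $F\in X$. For unstable $F$, the least degree of a line quotient is that of its Harder–Narasimhan quotient. Thus $X$ consists of the semistable stratum and a finite initial segment of the unstable strata.

(ii) *If $F\in X$ and $L'$ is a line bundle of degree at least $e$, then $\operatorname{Hom}(L',F)=0$.* Otherwise, dividing $F$ by the saturation of the image gives a line quotient of degree at most $d-2e=(d-2k)/3<(d-l)/3$.

(iii) *In a sequence (3) with $E\in\mathrm{Bun}$, we have $E\in U$ if and only if $F\in X$. In that case $L$ is the only line subbundle of $E$ of degree at least $e$.* If $E\in U$ then $F\in X$, because quotients of $F$ are quotients of $E$. Conversely, let $F\in X$. By (ii), a line subbundle of $E$ of degree at least $e$ maps to zero in $F$, so it equals $L$. A line quotient of $E$ either is a quotient of $F$ or receives a nonzero map from $L$. In both cases its degree is at least $(d-l)/3$. So $E\in U$.

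By (iii), $Y$ is the stack of all extensions over $\mathrm{Bun}_{1,e}\times X$. We have $\chi(F^*\otimes L)=k-2(g-1)$. So (F4) shows that $Y$ is smooth, with
$$\dim Y=5(g-1)-\chi(F^*\otimes L)=7(g-1)-k .$$
By (F4), (i), (F2) and (F1), the ring $H^*(Y)$ is generated by the Künneth components of $\operatorname{ch}\mathcal L$ and $\operatorname{ch}\mathcal F$, where $\mathcal L$ and $\mathcal F$ are the universal subbundle and quotient. Since $\operatorname{ch}\mathcal F=\operatorname{ch}V-\operatorname{ch}\mathcal L$, it is generated *as an $H$-algebra* by the Künneth components of $c_1(\mathcal L)$.

**Step 2: $Y$ is a zero locus.** Put $P_e=P(ep)$ and $\mathcal E=V\otimes P_e^{-1}$ on $U\times J\times C$. Choose an effective divisor $D$ on $C$ so large that $\mathcal E(D)$ has no $H^1$ on any fibre of $\pi$. Restriction to $D$ gives a map of vector bundles on $U\times J$,
$$\phi:\ A=\pi_*\mathcal E(D)\longrightarrow B=\pi_*\big(\mathcal E(D)|_D\big).$$
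This complex computes $R\pi_*\mathcal E$ after any base change. By Riemann–Roch,
$$\rho:=\operatorname{rk}B-\operatorname{rk}A=k+3(g-1).$$
Let $q:\mathbb P(A)\to U\times J$ be the bundle of lines in $A$, and put $z=c_1(\mathcal O(1))$. The composite $\mathcal O(-1)\to A\to B$ is a section of $B(1)$. We claim that its zero locus is $Y$.

A point of the zero locus with values in a scheme $T$ consists of a map $T\to U\times J$, a line bundle $N$ on $T$, and a map $P_e\otimes N\to V$ on $T\times C$ that is nonzero on every fibre of $\pi$. Giving the map $T\to J$ and the bundle $N$ is equivalent to giving the family $P_e\otimes N$ of degree $e$ line bundles. Moreover, a nonzero map from a degree $e$ line bundle to $E\in U$ vanishes nowhere, since otherwise its saturation would have degree greater than $e$. So these data are exactly a family of sequences (3). This proves the claim, and shows that $\mathcal L=P_e\otimes\mathcal O(-1)$.

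The expected dimension of the zero locus is
$$\dim\mathbb P(A)-\operatorname{rk}B=9(g-1)+g-1-\rho=7(g-1)-k.$$
By Step 1, $Y$ is smooth of this dimension. The section is therefore transverse, and $[Y]=c_{\rm top}(B(1))$.

Since $Y$ is closed in $\mathbb P(A)$, the map $i$ is projective. By (iii), each of its fibres has at most one point. The tangent space to the fibre at (3) is $\operatorname{Hom}(L,F)$, which is zero by (ii). Hence $i$ is a closed embedding, with complement $U'$.

**Step 3: the pushforward.** By the Gysin sequence, the kernel of $H^*(U)\to H^*(U')$ is $i_*H^*(Y)$. By Step 1 and the identity $\mathcal L=P_e\otimes\mathcal O(-1)$, the $H$-module $H^*(Y)$ is generated by the classes $yz^j$ with $y\in H^*(J)$ and $j\ge0$. As $i_*$ is $H$-linear, it suffices to treat these classes.

We have $c_{\rm top}(B(1))=\sum_r c_r(B)z^{\operatorname{rk}B-r}$. The projective bundle formula says that $q_*z^{\operatorname{rk}A-1+n}=c_n(-A)$ [F, §§3.1–3.2]. Therefore
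$$i_*(yz^j)=\int_J y\;q_*\big(z^j\,c_{\rm top}(B(1))\big)=\int_J y\;c_{\rho+1+j}(B-A). \tag{4}$$

By Serre duality, $(B-A)^*=\pi_!(V^*\otimes P_e\otimes K_C)$. By Grothendieck–Riemann–Roch, this has the same rank $\rho$ and the same Chern classes as $G_{V^*,m}$ with $m=e+2g-2$. Since $e>d/3$, we have $m\ge m_{V^*}$. Lemma 3(b) shows that $c_{\rho+1+j}(B-A)$ is the restriction of an element of $I\otimes H^*(J)$. So (4) is the restriction of an element of $I$. ∎

### 3.3. Conclusion

*Proof of Theorem 1(a).* The map $H\to H^*(\mathrm{Bun}^{ss})$ is surjective by (F2), and it kills $I$ by Lemma 3(a).

Let $h$ be a class of degree $j$ in its kernel, so that $h$ vanishes on $U_{0,0}$. By Proposition 4, we can subtract a degree $j$ element of $I$ so that the result vanishes on the next member of (2). Repeating this, we find for each $k$ a degree $j$ class $h_k\in I$ such that $h-h_k$ vanishes on $U_{k,k}$. For large $k$, (F3) gives $h=h_k\in I$. ∎

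*Proof of Theorem 1(b).* Let $V_M$ be the normalised universal bundle on $M\times C$, and let $\mathcal T$ be the tautological line bundle on $B\mathbb G_m$. The family $V_M\otimes\mathcal T$ identifies $M\times B\mathbb G_m$ with $\mathrm{Bun}^{ss}$. By (a),
$$H/I\cong H^*(M)[t],\qquad t=c_1(\mathcal T).$$
Under this isomorphism, $\nu$ maps to $\big(3u+(d-3g+3)v\big)t=t$. Setting $t=0$ gives $H/(I,\nu)\cong H^*(M)$, and sends $a_r,b_r^s,f_r$ to the corresponding classes of $V_M$. ∎

## 4. Proof of Theorem 2

This section is independent of Section 3. The sections used below, and the bound $6g-1$, appear in [GW] for moduli of parabolic bundles. We apply them to a flag bundle over $M$ and integrate along the fibre.

By the Narasimhan–Seshadri theorem [NS], $M$ is diffeomorphic to $R/PU(3)$. Here $R$ is the fibre of the map
$$U(3)^{2g}\to SU(3),\qquad (A_1,\dots,A_{2g})\mapsto\prod_{s=1}^g[A_s,A_{s+g}]$$
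over a scalar $\zeta$ that is a primitive cube root of unity. A tuple in $R$ has no nonzero proper invariant subspace, as one sees by taking determinants on such a subspace. Consequently $PU(3)$ acts freely on $R$, and $\zeta$ is a regular value [G, §3].

Let $\mathrm{ad}=R\times_{PU(3)}\mathfrak{su}(3)$. The normal bundle of $R$ and the tangent bundle to the orbits each descend to $\mathrm{ad}$. Hence
$$TM\oplus\mathrm{ad}^{\oplus2}\cong\mathrm{ad}^{\oplus2g}\oplus\mathbb R^{2g}. \tag{5}$$

Let $T\subset PU(3)$ be the diagonal torus, and let $\varphi:R/T\to M$ be the resulting bundle of flag manifolds. Let $L_{ij}$ be the line bundle on $R/T$ associated with the action of $T$ on the $(i,j)$ matrix entry. Put
$$x_1=c_1(L_{23}),\qquad x_2=c_1(L_{31}),\qquad x_3=c_1(L_{12}),$$
so that $x_1+x_2+x_3=0$. We have $\varphi^*\mathrm{ad}\cong\mathbb R^2\oplus L_{23}\oplus L_{31}\oplus L_{12}$. By (5), the Pontryagin classes of $M$ pull back to polynomials in the $x_i$.

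The entries $(A_s)_{21}$ and $(A_s)_{31}$, for $1\le s\le2g$, define a section of $(L_{21}\oplus L_{31})^{\oplus2g}$. This section has no zero, because the $A_s$ have no common eigenvector. So the Euler class of this bundle vanishes. The same argument for the other two columns gives
$$(x_2x_3)^{2g}=(x_3x_1)^{2g}=(x_1x_2)^{2g}=0\quad\text{in }H^*(R/T). \tag{6}$$

Now work in the two-variable polynomial ring $\mathbb Q[x_1,x_2,x_3]/(x_1+x_2+x_3)$. Consider the linear map
$$(h_1,h_2,h_3)\longmapsto h_1(x_2x_3)^{2g}+h_2(x_3x_1)^{2g}+h_3(x_1x_2)^{2g}$$
from triples of forms of degree $2g-1$ to forms of degree $6g-1$. If a triple maps to zero, then $x_i^{2g}$ divides $h_i$, so $h_i=0$. Both spaces have dimension $6g$, so the map is bijective. By (6), every form of degree at least $6g-1$ vanishes in $H^*(R/T)$.

Finally, let $\theta$ be a homogeneous element of the Pontryagin ring, of cohomological degree at least $12g-8$. Then $\varphi^*\theta$ is a form of degree at least $6g-4$ in the $x_i$. The vertical tangent bundle of $\varphi$ has Euler class $\pm x_1x_2x_3$, and the fibre has Euler characteristic $6$. Therefore
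$$6\theta=\pm\varphi_*\big(x_1x_2x_3\cdot\varphi^*\theta\big)=0.\qquad∎$$
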